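\documentclass[a4paper, leqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\AN}{\mathfrak{N}}

\title[Rings of integers generated by their units]{A short proof of Frei's theorem on rings of integers generated by their units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Jarden and Narkiewicz, Frei showed that every number field lies in a number field all of whose integers are sums of units. We give a short, self-contained proof, in which the only counting argument is the pigeonhole principle. It also bounds the degree of the larger field in terms of the degree of the given one.
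\end{abstract}

\maketitle

\section{Introduction}
Sums of units in number fields have been studied since the work of Jacobson \cite{Jacobson} on $\Q(\sqrt{2})$ and $\Q(\sqrt{5})$. In these two fields every integer is such a sum, but among quadratic fields this is the exception, as the classification by Belcher \cite{Belcher} and by Ashrafi and V\'amos \cite{AV} shows. Further results are collected in the survey \cite{BFT}.

Jarden and Narkiewicz \cite[Problem B]{JN} asked whether the property can always be achieved by a finite extension of the field. For an Abelian field, a cyclotomic extension will do. Frei settled first the analogous problem for function fields \cite{FreiFF}, and then the original one \cite[Theorem 1]{Frei}. The purpose of this note is to give a simpler proof of his theorem, in the following form.

\begin{theorem}\label{extension}
Every number field $K$ has a finite extension $L$ whose ring of integers is generated, as a ring, by its units. One can choose $L$ with $[L:K] \leq 2\cdot 16^{[K:\Q]}$.
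\end{theorem}

The proof in \cite{Frei}, the only earlier one known to us, adjoins roots of polynomials $X^2-\omega X+\eta$, where $\eta$ is a unit that is not a square. It requires an $\omega$ outside a given order such that $\omega^2-4\eta$ is squarefree. To find one, Frei extends to orders the asymptotic formula of Hinz \cite{Hinz} for power-free values of irreducible polynomials, using Hinz's estimates and a lattice point theorem of Widmer \cite{Widmer}. He then compares two densities by analysing the primes that divide the conductor.

We make two changes. First, we take $\eta = 1$. The discriminant $(\omega-2)(\omega+2)$ then splits into linear factors, and a crude count is enough to make it squarefree. Second, we do not try to escape from an order, but write a prescribed integer as a sum $\omega+\omega'$ of two elements that are both suitable. Orders, conductors and asymptotic formulas then disappear, and so do the results on relative discriminants of radical extensions and composita used in \cite{Frei}. We need only the basic properties of ideals and their norms.

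Several ideas are taken from Frei. The use of quadratic units with squarefree discriminant, and the adjunction of $\sqrt5$ to remove small residue fields, come from \cite{Frei}. A tower that deals with one generator at a time, built from polynomials $X^2-tX+a^2$ with split discriminant, appears in \cite{FreiFF}. There, the discriminant is controlled by varying $a$ in the field of constants. Here, the decomposition $\omega+\omega'$ supplies the free parameter.

\section{Notation and auxiliary results}
For a number field $F$, we write $\O_F$ for its ring of integers and $\AN\fa = [\O_F:\fa]$ for the norm of a non-zero ideal $\fa$. The letter $\p$ always stands for a non-zero prime ideal of $\O_F$, and $v_\p$ for its valuation. An element of $\O_F$ is \emph{squarefree} if it lies in no $\p^2$. Thus units are squarefree and $0$ is not.

The finite sums of units of $\O_F$ form a ring, because negatives and products of units are units. Hence $\O_F$ is generated by its units if and only if each of its elements is a sum of units.

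We use one fact about squarefree values.

\begin{proposition}\label{sqfree}
Let $F$ be a number field, and let $c_1, \ldots, c_k \in \O_F$ be distinct. Suppose that, for every $\p$, some residue class modulo $\p$ contains none of the $c_i$. Then $(\omega-c_1)\cdots(\omega-c_k)$ is squarefree for some $\omega\in\O_F$.
\end{proposition}

Results of this kind are well known. See Mirsky \cite{Mirsky} for $\Z$, and Cellarosi and Vinogradov \cite{CV} and Gundlach and Kl\"uners \cite[Section 3]{GK} for much more precise statements over number fields. We rely on none of them. Since only existence is needed, a stripped-down form of the usual sieve argument suffices, and we give it in full.

\section{Proof of Proposition \ref{sqfree}}
Let $n = [F:\Q]$. Identify $\O_F$ with $\Z^n$ by means of an integral basis $b_1,\ldots,b_n$, and let $\|\cdot\|$ be the maximum norm. Put $C := \max_\sigma \sum_j |\sigma(b_j)|$, where $\sigma$ runs over the embeddings $F\to\C$. If $\xi$ is a non-zero element of an ideal $\fa$, then
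\begin{equation}\label{norm}
\AN\fa \leq |N_{F|\Q}(\xi)| \leq (C\|\xi\|)^n.
\end{equation}

For a positive integer $T$, consider the box $B := \{0,\ldots,T-1\}^n\subseteq\O_F$. Given $\fa\neq 0$, put $\delta := (\AN\fa)^{1/n}/C$ and cover $B$ by $\lceil T/\delta\rceil^n$ translates of the cube $[0,\delta)^n$. By \eqref{norm}, distinct elements of the same cube are incongruent modulo $\fa$. As $\lceil t\rceil\leq\max\{1,2t\}$, it follows that
\begin{equation}\label{box}
|B\cap(\xi+\fa)| \leq 1+\frac{(2CT)^n}{\AN\fa}\qquad\text{for all }\xi\in\O_F.
\end{equation}

At most $n$ prime ideals have any given norm, so $\sum_\p (\AN\p)^{-2}$ converges. We can therefore fix a rational integer $M\geq2$ that is divisible by all $c_i-c_j$, $i\neq j$, and by so many prime numbers that
\begin{equation}\label{tail}
k(2C)^n\sum_{\p\nmid M}\frac{1}{(\AN\p)^2}\leq\frac12.
\end{equation}
By the hypothesis and the Chinese remainder theorem, we can also fix $a\in\O_F$ such that all $a-c_i$ are prime to $M$. Neither $M$ nor $a$ depends on $T$.

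We look for $\omega$ of the form $a+My$, with $y\in B$. The $k$ factors $a+My-c_i$ are prime to $M$, and in particular non-zero. They are also pairwise coprime, since their differences divide $M$. Call $y$ \emph{bad} if their product is not squarefree. In that case
\begin{equation}\label{bad}
a+My-c_i\in\p^2\qquad\text{for some $i$ and some }\p\nmid M.
\end{equation}
Since $\|a+My-c_i\|\leq MT+\|a-c_i\|$, we see from \eqref{norm} that $\AN\p\leq C'T^{n/2}$, with $C'$ independent of $y$ and $T$. Hence at most $nC'T^{n/2}$ prime ideals occur in \eqref{bad}. For fixed $i$ and $\p$, condition \eqref{bad} determines $y$ modulo $\p^2$. By \eqref{box} and \eqref{tail}, the number of bad $y\in B$ is thus at most
\[
k\sum_{\substack{\p\nmid M\\ \AN\p\leq C'T^{n/2}}}\left(1+\frac{(2CT)^n}{(\AN\p)^2}\right)\leq knC'T^{n/2}+\frac{T^n}{2}.
\]
For large $T$, this is less than $T^n=|B|$, so some $y\in B$ is not bad. \qed

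\section{Proof of Theorem \ref{extension}}
The field $L$ will be the top of a tower of quadratic extensions. The first lemma, a variant of \cite[Lemma 10]{Frei}, describes a single step.

\begin{lemma}\label{quadratic}
Let $F$ be a number field, and let $\omega\in\O_F$ be such that $\Delta:=\omega^2-4$ is squarefree. Let $\alpha$ be a root of $h:=X^2-\omega X+1$, and put $E:=F(\alpha)$. Then
\begin{enumerate}
\item $\alpha$ is a unit of $\O_E$, and $\omega=\alpha+\alpha^{-1}$,
\item $\O_E=\O_F[\alpha]$, and
\item every squarefree $\gamma\in\O_F$ that is prime to $\Delta$ remains squarefree in $\O_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots of $h$ are $\alpha$ and $\alpha^{-1}$, which gives the first assertion. The other two are trivial if $E=F$, so assume that $[E:F]=2$.

Let $x+y\alpha\in\O_E$, with $x,y\in F$. Its conjugate $x+y\alpha^{-1}$ is integral too, and hence so is the square of their difference,
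\[
y^2(\alpha-\alpha^{-1})^2=y^2\Delta.
\]
Thus $2v_\p(y)\geq -v_\p(\Delta)\geq-1$ for every $\p$, which forces $y\in\O_F$. Then $x$ lies in $\O_E\cap F=\O_F$. This proves the second assertion.

Finally, let $\p$ divide $\gamma$. Then $\p$ does not divide the discriminant $\Delta$ of $h$, so $h$ has no repeated factor modulo $\p$. Therefore $\O_E/\p\O_E\simeq(\O_F/\p)[X]/(h)$ is a product of fields, and $\p\O_E$ is a product of distinct prime ideals. The same is true of $\gamma\O_E$, which is the product of the pairwise coprime ideals $\p\O_E$ with $\p\mid\gamma$.
\end{proof}

Two such steps turn a prescribed integer into a sum of units.

\begin{lemma}\label{step}
Let $F$ be a number field containing $\sqrt5$, and let $\theta\in\O_F$. Then there are an extension $E|F$ of degree at most $4$ and units $\alpha$, $\beta$ of $\O_E$, such that $\O_E=\O_F[\alpha,\beta]$ and $\theta$ is a sum of units of $\O_E$.
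\end{lemma}

\begin{proof}
If $\theta\in\Z$, take $E=F$ and $\alpha=\beta=1$. Otherwise, the four elements
\[
2,\quad -2,\quad \theta+2,\quad \theta-2
\]
are distinct. We check that they miss a residue class modulo every $\p$. The polynomial $X^2-X-1$ has the root $(1+\sqrt5)/2$ in $\O_F$, but no root in $\Z/2\Z$ or $\Z/3\Z$, so $\AN\p\geq4$. If $\AN\p>4$, there are more than four classes. If $\AN\p=4$, then $2\in\p$, and our elements occupy at most two of the four classes.

By Proposition \ref{sqfree}, there is an $\omega\in\O_F$ such that, with $\omega':=\theta-\omega$, the product
\[
(\omega-2)(\omega+2)(\omega-\theta-2)(\omega-\theta+2)=(\omega^2-4)(\omega'^2-4)
\]
is squarefree. So $\omega^2-4$ and $\omega'^2-4$ are squarefree and coprime. Let $\alpha$ be a root of $X^2-\omega X+1$, let $\beta$ be a root of $X^2-\omega'X+1$, and put $E:=F(\alpha,\beta)$.

By Lemma \ref{quadratic}, we have $\O_{F(\alpha)}=\O_F[\alpha]$, and $\omega'^2-4$ is still squarefree in this ring. Hence the lemma applies again, to $F(\alpha)$ and $\omega'$, and gives $\O_E=\O_F[\alpha,\beta]$. Moreover, $\alpha$ and $\beta$ are units, and
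\[
\theta=\omega+\omega'=\alpha+\alpha^{-1}+\beta+\beta^{-1}.\qedhere
\]
\end{proof}

Now let $K$ be any number field. Put $F_0:=K(\sqrt5)$, and let $\theta_1,\ldots,\theta_m$ be a $\Z$-basis of $\O_{F_0}$. For $i=1,\ldots,m$ in turn, apply Lemma \ref{step} to $F_{i-1}$ and $\theta_i$, and call the resulting field and units $F_i$, $\alpha_i$ and $\beta_i$. Then $L:=F_m$ satisfies
\[
\O_L=\Z[\theta_1,\ldots,\theta_m,\alpha_1,\beta_1,\ldots,\alpha_m,\beta_m].
\]
Each of these generators is a unit or a sum of units of $\O_L$, so $\O_L$ is generated by its units. Since $m\leq2[K:\Q]$, we also have $[L:K]\leq2\cdot4^m\leq2\cdot16^{[K:\Q]}$. \qed

\begin{thebibliography}{99}

\bibitem{AV}
N.~Ashrafi and P.~V\'amos, \emph{On the unit sum number of some rings}, Q. J. Math. \textbf{56} (2005), 1--12.

\bibitem{BFT}
F.~Barroero, C.~Frei and R.~F. Tichy, \emph{Additive unit representations in global fields -- a survey}, arXiv:1102.0120.

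\bibitem{Belcher}
P.~Belcher, \emph{Integers expressible as sums of distinct units}, Bull. London Math. Soc. \textbf{6} (1974), 66--68.

\bibitem{CV}
F.~Cellarosi and I.~Vinogradov, \emph{Ergodic properties of $k$-free integers in number fields}, J. Mod. Dyn. \textbf{7} (2013), 461--488; arXiv:1304.0214.

\bibitem{FreiFF}
C.~Frei, \emph{Sums of units in function fields II: the extension problem}, Acta Arith. \textbf{149} (2011), 361--369; arXiv:1311.4683.

\bibitem{Frei}
C.~Frei, \emph{On rings of integers generated by their units}, Bull. London Math. Soc. \textbf{44} (2012), 167--182. Statements are numbered as in arXiv:1009.0447.

\bibitem{GK}
F.~Gundlach and J.~Kl\"uners, \emph{Symmetries of power-free integers in number fields and their shift spaces}, arXiv:2407.08438.

\bibitem{Hinz}
J.~G. Hinz, \emph{Potenzfreie Werte von Polynomen in algebraischen Zahlk\"orpern}, J. Reine Angew. Math. \textbf{332} (1982), 134--150.

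\bibitem{Jacobson}
B.~Jacobson, \emph{Sums of distinct divisors and sums of distinct units}, Proc. Amer. Math. Soc. \textbf{15} (1964), 179--183.

\bibitem{JN}
M.~Jarden and W.~Narkiewicz, \emph{On sums of units}, Monatsh. Math. \textbf{150} (2007), 327--332.

\bibitem{Mirsky}
L.~Mirsky, \emph{Note on an asymptotic formula connected with $r$-free integers}, Quart. J. Math. Oxford Ser. \textbf{18} (1947), 178--182.

\bibitem{Widmer}
M.~Widmer, \emph{Counting primitive points of bounded height}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4793--4829.

\end{thebibliography}
\end{document}
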